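\documentclass[11pt,twoside,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{Lem}[thm]{Lemma}
\newtheorem{Def}[thm]{Definition}

\newcommand{\cO}{\mathcal O}
\newcommand{\cK}{\mathcal K}
\newcommand{\cExt}{\mathcal E xt}
\newcommand{\R}{\mathbb R}
\renewcommand{\P}{\mathbb P}
\DeclareMathOperator{\Amp}{Amp}
\DeclareMathOperator{\car}{char}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Todd}{Todd}
\numberwithin{equation}{section}

\begin{document}
\title[An elementary proof of uniform boundedness]{An elementary proof of uniform boundedness for semistable pure sheaves}
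\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pavel, Ross and Toma showed that the slope-semistable pure sheaves of a fixed numerical class on a projective manifold remain bounded when the stability parameter moves in a compact set. This set is arbitrary for sheaves of dimension two. In higher dimension it consists of complete intersection classes, and the characteristic is zero. We give a short proof of both theorems, based on an explicit estimate for global sections and on Kleiman's criterion. It uses no Bogomolov inequality, no Harder--Narasimhan filtration and no earlier boundedness theorem for semistable sheaves.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A moduli space of sheaves is of finite type only if the sheaves it classifies form a bounded family, and for a fixed polarization this is guaranteed by semistability. To follow the moduli space across walls as the polarization moves, one needs a single bounded family that contains the semistable sheaves for a whole compact set of polarizations.

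For pure sheaves, whose support may be singular, reducible and non-reduced, such statements were proved by Pavel, Ross and Toma \cite{PRT}. The purpose of this paper is to reach their theorems by a more direct route. We first recall the setting. Let $X$ be a smooth projective variety of dimension $n$ over an algebraically closed field $k$, and write $\Amp^j(X)$ for the interior of the nef cone in $N^j(X)_\R$. For a coherent sheaf $E$ and a class $\alpha\in N^j(X)_\R$ put
\[
\deg_\alpha(E)=\int_X\ch(E)\,\alpha\,\Todd_X .
\]
A pair $(\beta,\alpha)\in\Amp^d(X)\times\Amp^{d-1}(X)$ assigns to each $d$-dimensional sheaf the slope $\mu^\alpha_\beta=\deg_\alpha/\deg_\beta$.

\begin{Def}[Semistability]
Let $a\in\R$. A pure sheaf $E$ of dimension $d$ is \emph{$(a,\beta,\alpha)$-semistable} if each pure $d$-dimensional quotient $Q$ of $E$ satisfies $\mu^\alpha_\beta(Q)\ge\mu^\alpha_\beta(E)-a$.
\end{Def}

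\begin{Def}[Uniform Boundedness]
Let $\gamma$ be a numerical class of $d$-dimensional sheaves. Following \cite{PRT}, call a compact set $K\subset\Amp^d(X)\times\Amp^{d-1}(X)$ a \emph{bounded stability parameter set for $\gamma$} if, for every $a\in\R$, one bounded family contains all sheaves of class $\gamma$ that are $(a,\beta,\alpha)$-semistable for at least one $(\beta,\alpha)\in K$.
\end{Def}

Taking $a=0$ gives ordinary slope-semistability, and the statement denoted $\mathbf{UB}(K,\gamma)$ in \cite{PRT}. We prove Theorems 1.3 and 1.4 of that paper in their stronger form, with $a$ arbitrary.

\begin{thm}[$\subset$ Corollary \ref{cor:two}, Sheaves of dimension two]\label{thm:intro2}
Let $\gamma$ be a numerical class of two-dimensional sheaves. In any characteristic, every compact $K\subset\Amp^2(X)\times\Amp^1(X)$ is a bounded stability parameter set for $\gamma$.
\end{thm}

\begin{thm}[= Corollary \ref{cor:high}, Sheaves of any dimension]\label{thm:introd}
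Suppose $\car(k)=0$ and $d\ge2$. Take rational classes $h_1,\dots,h_{d-2}\in\Amp^1(X)$ and compact sets $K_1\subset\Amp^1(X)$, $K_d\subset\Amp^d(X)$. Then $K_d\times K_1h_1\cdots h_{d-2}$ is a bounded stability parameter set for every numerical class of $d$-dimensional sheaves.
\end{thm}

The main simplification is in dimension two, where we bound the cohomology of $E$ directly. The sections of $E$ generate a subsheaf $F$. A projection to $\P^2$ shows that the degree of $F$ is bounded below for every very ample line bundle, and that an upper bound on any one of these degrees bounds $h^0(F)$. Semistability gives an upper bound on a positive combination of them. Hence $h^0(E)$ is bounded. Duality then bounds $h^2(E)$, the Euler characteristic bounds $h^1(E)$, and Kleiman's criterion applies.

In higher dimension we restrict to the generic hyperplane. The only property that has to survive restriction is an upper bound on the degrees of subsheaves, and we obtain it by differentiating with respect to the coefficients of the hyperplane.

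\subsection*{Comparison with Other Work: }
For a fixed polarization, boundedness on smooth surfaces goes back to Takemoto \cite{Tak} and Maruyama \cite{Mar}, and the general case in all characteristics is due to Langer \cite{Lan}. Uniform statements for torsion-free sheaves were obtained from the Bogomolov inequality and the Hodge Index Theorem \cite{MW,GT,GRT}, and were extended to further stability parameters in \cite{PRT2}. Liu and Mao \cite{LM} prove inequalities of Bogomolov type on arbitrary polarized projective schemes.

The closest work is \cite{PRT}. Its proof in dimension two passes to reflexive hulls and argues by induction on the multiplicity, splitting off rank one sheaves on integral surfaces. It relies on the boundedness of support cycles, Grothendieck's lemma on quotients, a Bogomolov type inequality and a boundedness theorem of Maruyama. In higher dimension it also needs relative Harder--Narasimhan filtrations for real degree functions, Flenner's descent result and Langer's theorem. We invoke none of these results. Apart from Riemann--Roch and duality, our proof needs only two textbook characterizations of bounded families, which do not involve semistability.

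Several of our ideas are borrowed. From \cite{PRT} we keep the induction on $d$ starting at $d=2$, the use of the dual sheaf to control $H^2$, and the comparison of a real degree with finitely many integral ones \cite[Lemma 2.5]{PRT}. Deducing boundedness from estimates on sections is the classical method of \cite{Kle,Tak}. Studying a pure sheaf through a finite linear projection is familiar from the Le Potier--Simpson estimate, see \cite{Sim} and \cite[Section 3.3]{HL}. Section \ref{sec:restriction} is a stripped-down form of the Grauert--M\"ulich argument of \cite[Section 3.1]{HL} and \cite[Section 4]{PRT}, and Lemma \ref{lem:descent} is a variant of \cite[Proposition 1.11]{Fle}, which we prove directly. As in \cite{PRT}, the case $d\ge3$ in positive characteristic is not covered.

\section{Preparations}\label{sec:prep}

Since we shall use generic hyperplanes, we consider coherent sheaves on $X_L$, where $L$ is any extension field of $k$. Note that $L$ is infinite. On $X_L$ we use $\deg_\alpha$ only when $\alpha$ is a real linear combination of products of line bundles from $X$, writing a line bundle and its first Chern class with the same letter.

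The function $\deg_\alpha$ is additive in exact sequences. If $\alpha$ has codimension $j$ and $\dim E\le j$, then $\deg_\alpha(E)$ is the intersection number of $\alpha$ with the effective $j$-cycle of $E$. So it vanishes when $\dim E<j$. When $\dim E=j$ it is positive for $\alpha\in\Amp^j(X)$, and it is a positive integer for a product of very ample line bundles. For a line bundle $A$, Riemann--Roch and the multiplicativity of $\ch$ give
\begin{equation}\label{eq:RR}
\chi(E\otimes A^m)=\sum_{j\ge0}\deg_{A^j}(E)\frac{m^j}{j!},\qquad
\deg_\alpha(E\otimes A^m)=\sum_{j\ge0}\deg_{\alpha A^j}(E)\frac{m^j}{j!}.
\end{equation}
The \emph{type} of $E$ is the function $A\mapsto\chi(E\otimes A)$ on $\Pic(X)$. By Riemann--Roch it determines the degree of $E$ with respect to every product of line bundles. Sheaves on $X$ of the same numerical class have the same type.

A set of sheaves on $X_L$ is called bounded if it is bounded over the algebraic closure $\overline L$. Given a very ample $\cO(1)$, this holds if and only if finitely many Hilbert polynomials occur and the Castelnuovo--Mumford regularity is bounded above \cite[Lemma 1.7.6]{HL}. Thus boundedness can be tested over any larger field. We also use the following characterization.

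\begin{thm}[{Kleiman's criterion, \cite{Kle}, \cite[Theorem 1.7.8]{HL}}]\label{thm:kleiman}
A set of $d$-dimensional sheaves on $X_{\overline L}$ with a common Hilbert polynomial is bounded if and only if there is a constant $C$ such that each member $E$ has an $E$-regular sequence $D_1,\dots,D_d\in|\cO(1)|$ with
\[
h^0(E)\le C\qquad\text{and}\qquad h^0(E|_{D_1\cap\dots\cap D_i})\le C\quad\text{for }1\le i\le d.
\]
\end{thm}

Semistability will enter only through an upper bound on the next quantity.

\begin{Def}
For a pure sheaf $E$ of dimension $d$ and a class $\alpha$ of codimension $d-1$, put
\[
\deg^{\max}_\alpha(E)=\sup\{\deg_\alpha(F)\mid F\subset E\text{ coherent}\}.
\]
The zero subsheaf is allowed, so $\deg^{\max}_\alpha(E)\ge0$.
\end{Def}

The \emph{saturation} of $F$ in such a sheaf $E$ is the preimage of the largest subsheaf of $E/F$ of dimension less than $d$. The quotient of $E$ by a saturated subsheaf is zero or pure of dimension $d$.

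\begin{Lem}\label{lem:ss}
If $E$ is an $(a,\beta,\alpha)$-semistable sheaf on $X$, then
\[
\deg^{\max}_\alpha(E)\le\max\{\deg_\alpha(E),0\}+|a|\deg_\beta(E).
\]
\end{Lem}
\begin{proof}
Saturating $F\subset E$ does not decrease $\deg_\alpha(F)$, so assume that $F$ is saturated. Put $Q=E/F$ and $u=\deg_\beta(Q)/\deg_\beta(E)\in[0,1]$. Semistability gives $\deg_\alpha(Q)\ge u\deg_\alpha(E)-a\deg_\beta(Q)$, which also holds if $Q=0$. Hence $\deg_\alpha(F)\le(1-u)\deg_\alpha(E)+a\deg_\beta(Q)$.
\end{proof}

In place of a compact set of ample divisor classes we use a set of formal combinations
\begin{equation}\label{eq:Omega}
\Omega=\Big\{\omega=\sum_{i=1}^s a_iA_i\ \Big|\ a_i\ge1,\ \sum_{i=1}^s a_i\le R\Big\},
\end{equation}
where $A_1,\dots,A_s$ are very ample line bundles on $X$ and $R>0$.

\begin{Lem}\label{lem:Omega}
For every compact $K_1\subset\Amp^1(X)$ there are $\lambda>0$ and a set $\Omega$ as above that represents all the classes in $\lambda K_1$.
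\end{Lem}
\begin{proof}
Each ample class is interior to a simplex with rational ample vertices. So $K_1$ lies in the interior of the cone spanned by finitely many very ample $A_i$. For large $\lambda$ the set $\lambda K_1-\sum A_i$ lies in this cone, which gives coefficients $a_i\ge1$. Intersecting with $A_1^{n-1}$ shows that they are bounded.
\end{proof}

\section{Sheaves with two-dimensional support}\label{sec:two}

In this section the characteristic is arbitrary. Fix $L$ and a set $\Omega$ as in \eqref{eq:Omega}. Let $\cO(1)=A_1\otimes\dots\otimes A_s$, let $h$ be its class, and write $\mult=\deg_{h^2}$. On two-dimensional sheaves we have $\deg_{A_i^2}\le\mult$, and $0\le\deg_{\omega h}\le R\mult$ for $\omega\in\Omega$. Our goal is the following statement.

\begin{thm}\label{thm:two}
Let $c>0$. Consider the pure two-dimensional sheaves $E$ on $X_L$ such that $\mult(E)\le c$, $\chi(E)\ge-c$ and, for some $\omega\in\Omega$ depending on $E$,
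\[
\deg_\omega(E)\ge-c,\qquad\deg^{\max}_\omega(E)\le c .
\]
These sheaves form a bounded set.
\end{thm}

We begin with an estimate for globally generated sheaves.

\begin{Lem}\label{lem:gg}
Let $A$ be very ample, let $r$ be an integer, and let $F$ be a globally generated pure two-dimensional sheaf with $\deg_{A^2}(F)\le r$. Then
\[
\deg_A(F)+r^2\ge0\qquad\text{and}\qquad h^0(F)\le r\big(\deg_A(F)+r^2+1\big)^2 .
\]
\end{Lem}
\begin{proof}
Choose $x_0,x_1,x_2\in H^0(A)$ with no common zero on the scheme-theoretic support $Y$ of $F$. They define a finite morphism $\pi\colon Y\to\P^2$. The sheaf $W=\pi_*F$ is torsion-free because $F$ is pure, and $H^i(W(m))=H^i(F\otimes A^m)$. Comparing Hilbert polynomials gives
\[
\rk W=\deg_{A^2}(F)\le r,\qquad c_1(W)=\deg_A(F)-\tfrac32\rk W\le\deg_A(F).
\]

We claim that global sections span the generic stalk of $W(r)$. Let $V$ be the generic stalk of $W$, a vector space of dimension at most $r$ over the function field of $\P^2$. The ratios $x/x_0$ with $x\in H^0(A)$ act on $V$. Let $V_0\subset V$ be the span of $H^0(F)$, and put
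\[
V_{j+1}=V_j+\sum_x (x/x_0)V_j .
\]
The ratios generate the coordinate ring of $\{x_0\ne0\}$ and $F$ is globally generated, so $\bigcup V_j=V$. Once two consecutive terms agree the chain is constant, and therefore $V_r=V$. By construction $V_r$ is spanned by elements of $x_0^{-r}H^0(F\otimes A^r)$. This proves the claim.

Let $W_0\subset W$ be the subsheaf generated by $H^0(W)$, and put $Q=W/W_0$. By the claim there is an injection $\cO^{\oplus\rk Q}\to Q(r)$ with torsion cokernel. Thus $c_1(Q)\ge-r\rk Q\ge-r^2$, and
\[
t:=c_1(W_0)\le\deg_A(F)+r^2 .
\]
Choose global sections $\sigma_1,\dots,\sigma_e$ that form a basis of the generic stalk of $W_0$. Then $\delta=\sigma_1\wedge\dots\wedge\sigma_e$ is a non-zero section of $\det W_0=\cO_{\P^2}(t)$, so $t\ge0$. This is the first inequality.

Any $\sigma\in H^0(W)$ can be written as $\sum f_i\sigma_i$ with rational functions $f_i$, and these determine $\sigma$ since $W$ is torsion-free. Substituting $\sigma$ for $\sigma_i$ in the wedge product shows that $f_i\delta\in H^0(\cO_{\P^2}(t))$. Hence $h^0(F)\le e\binom{t+2}{2}\le r(t+1)^2$.
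\end{proof}

The next step is where uniformity in $\omega$ is obtained.

\begin{prop}\label{prop:h0}
Let $E$ be a pure two-dimensional sheaf of multiplicity $r$, and let $\omega\in\Omega$. Then
\[
h^0(E)\le r\big(\deg^{\max}_\omega(E)+Rr^2+1\big)^2 .
\]
\end{prop}
\begin{proof}
We may assume $H^0(E)\ne0$. Let $F\subset E$ be the subsheaf generated by $H^0(E)$, and write $\omega=\sum a_iA_i$. By Lemma \ref{lem:gg} all the numbers $\deg_{A_i}(F)+r^2$ are non-negative. As $a_i\ge1$, we get
\[
\deg_{A_1}(F)+r^2\le\sum_i a_i\big(\deg_{A_i}(F)+r^2\big)\le\deg^{\max}_\omega(E)+Rr^2 .
\]
Since $h^0(E)=h^0(F)$, the second inequality of Lemma \ref{lem:gg}, with $A=A_1$, finishes the proof.
\end{proof}

To treat $h^2$ we use the dual $E^D=\cExt^{n-2}(E,\cK)$, where $\cK$ is the canonical bundle of $X_L$. We need these standard facts \cite[1.1.6--1.1.10]{HL}. For any coherent $T$, the sheaf $\cExt^q(T,\cK)$ has dimension at most $n-q$. If $E$ is pure of dimension two, then so is $E^D$, the sheaves $\cExt^q(E,\cK)$ vanish for $q<n-2$ and have finite support for $q>n-2$, and the natural map $E\to E^{DD}$ is an isomorphism at the generic points of the support.

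\begin{Lem}\label{lem:dual}
Let $E$ be pure of dimension two and let $\omega\in\Omega$. Then $h^2(E)=h^0(E^D)$, $\mult(E^D)=\mult(E)$, and
\[
\deg^{\max}_\omega(E^D)\le\deg^{\max}_\omega(E)-\deg_\omega(E).
\]
\end{Lem}
\begin{proof}
Serre duality and the local-to-global spectral sequence give
\[
H^2(E)^\vee=\Ext^{n-2}(E,\cK)=H^0(E^D).
\]
They also show that $\chi(E\otimes A^{-m})-\chi(E^D\otimes A^m)$ is independent of $m$ for each line bundle $A$, because the other $\cExt$ sheaves have finite support. By \eqref{eq:RR}, dualizing a pure two-dimensional sheaf therefore preserves $\mult$ and changes the sign of $\deg_\omega$.

Let $0\ne G\subset E^D$. The cokernel of $E^{DD}\to G^D$ embeds in $\cExt^{n-1}(E^D/G,\cK)$. Hence the composite $E\to E^{DD}\to G^D$ has a cokernel of dimension at most one, whose $\omega$-degree is then non-negative. If $F$ is the kernel of this composite, we obtain
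\[
\deg_\omega(E)-\deg_\omega(F)\le\deg_\omega(G^D)=-\deg_\omega(G).
\]
This is the required bound on $\deg_\omega(G)$. For $G=0$ the bound is clear.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:two}]
Let $m\in\{-1,0,1\}$. By \eqref{eq:RR}, twisting by $\cO(m)$ changes the $\omega$-degree of a subsheaf of $E$ by at most $Rc$. By Lemma \ref{lem:dual}, both $E(m)$ and $E(m)^D$ then have multiplicity at most $c$ and satisfy $\deg^{\max}_\omega\le2(R+1)c$. Proposition \ref{prop:h0} gives a constant $C$, depending only on $c$ and $R$, with
\[
h^0(E(m))\le C,\qquad h^2(E(m))\le C .
\]
So the three integers $\chi(E(m))$ are at most $2C$. They are also bounded below, since $\chi(E)\ge-c$ and
\[
\chi(E(1))+\chi(E(-1))=2\chi(E)+\mult(E).
\]
It follows that finitely many Hilbert polynomials occur, and that $h^1(E(-1))$ is bounded. Extend scalars to $\overline L$ and choose any $E$-regular sequence $D_1,D_2\in|\cO(1)|$. Then
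\[
h^0(E|_{D_1})\le h^0(E)+h^1(E(-1)),\qquad h^0(E|_{D_1\cap D_2})=\mult(E),
\]
and Theorem \ref{thm:kleiman} applies.
\end{proof}

\begin{cor}\label{cor:two}
Fix $a,c\in\R$, an ample class $h_0$ and a compact set $K\subset\Amp^2(X)\times\Amp^1(X)$. Consider the two-dimensional sheaves $E$ on $X$ with $\deg_{h_0^2}(E)\le c$ and $\chi(E)\ge-c$ that are $(a,\beta,\alpha)$-semistable for some $(\beta,\alpha)\in K$ with $|\deg_\alpha(E)|\le c$. They form a bounded set. In particular, Theorem \ref{thm:intro2} holds.
\end{cor}
\begin{proof}
Choose $\lambda$ and $\Omega$ by applying Lemma \ref{lem:Omega} to the projection of $K$ to $\Amp^1(X)$. The numbers $\mult(E)$ and $\deg_\beta(E)$ are bounded. This is clear if the numerical class of $E$ is fixed. In general it holds because $h_0^2$ is an interior point of the nef cone \cite{FL}, so that $bh_0^2-h^2$ and all the $bh_0^2-\beta$ are nef for some fixed $b$. Now Lemma \ref{lem:ss} bounds $\deg^{\max}_\alpha(E)$, and Theorem \ref{thm:two} applies with $\omega=\lambda\alpha$.
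\end{proof}

Corollary \ref{cor:two} also contains \cite[Theorem 3.2]{PRT}, where the degrees of $E$ with respect to all divisor classes are prescribed.

\section{A restriction theorem of Grauert--M\"ulich type}\label{sec:restriction}

In this section $\car(k)=0$ and $d\ge3$. Let $H,H_1,\dots,H_{d-3}$ be very ample line bundles on $X$, let $\omega\in\Omega$, and put $\alpha=\omega H_1\cdots H_{d-3}$. Twists are now taken with respect to $H$.

Choose a basis $x_0,\dots,x_N$ of $H^0(X,H)$. Put $L'=L(t_0,\dots,t_N)$, with independent variables $t_i$, and $\ell=\sum t_ix_i$. The restriction of a sheaf $E$ on $X_L$ to the \emph{generic hyperplane} is the sheaf
\[
E_\eta=E_{L'}/\ell E_{L'}(-1)
\]
on $X_{L'}$. Since $X_{L'}\to X_L$ is affine, we may view sheaves on $X_{L'}$ as modules over $\cO_{X_L}\otimes_LL'$.

We describe $E_\eta$ on the chart $U_i=\{x_i\ne0\}\subset X_L$. Put $M=E(U_i)$ and $t'=(t_j)_{j\ne i}$. The equation $\ell/x_i$ is monic and linear in $t_i$. So it is a non-zero-divisor on $M[t_0,\dots,t_N]$, with quotient $M[t']$. Inverting the non-zero elements of $L[t_0,\dots,t_N]$, we see that
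\begin{equation}\label{eq:local}
E_\eta(U_i)\text{ is a localization of the $\cO(U_i)[t']$-module }M[t'].
\end{equation}
It follows that the functor $E\mapsto E_\eta$ is exact, and that so is the sequence
\begin{equation}\label{eq:seq}
0\to E_{L'}(-1)\xrightarrow{\ \ell\ }E_{L'}\to E_\eta\to0 .
\end{equation}
If $E$ is pure of dimension $d$, then $E_\eta$ is pure of dimension $d-1$. Indeed, its support is equidimensional of that dimension by \eqref{eq:seq}, and neither adjoining variables nor localizing creates embedded primes.

\begin{thm}\label{thm:restriction}
Let $E$ be pure of dimension $d$ on $X_L$, put $r=\deg_{H^d}(E)$, and let $c\ge\deg^{\max}_{\alpha H}(E)$ be an integer. Then
\[
\deg^{\max}_\alpha(E_\eta)\le(c+r)\deg_{\alpha H^2}(E).
\]
\end{thm}

For the proof consider the operators
\[
\partial_{ij}=x_i\frac{\partial}{\partial t_j}-x_j\frac{\partial}{\partial t_i}\colon\ E\otimes_LL'\to E(1)\otimes_LL'.
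\]
Since $\partial_{ij}\ell=0$, they induce operators $E_\eta\to E_\eta(1)$. For a coherent subsheaf $G\subset E_\eta$, the resulting maps $G\to(E_\eta/G)(1)$ are $\cO_{X_{L'}}$-linear by the Leibniz rule. Together they give a morphism
\[
\bigoplus_{i\ne j}G(-1)\to E_\eta/G .
\]
Define $G^+\supset G$ by letting $G^+/G$ be the image of this morphism.

\begin{Lem}\label{lem:descent}
If $G^+=G$, then $G=F_\eta$ for a coherent subsheaf $F\subset E$.
\end{Lem}
\begin{proof}
Let $F$ be the kernel of $E\to E_\eta/G$. It is a quasi-coherent subsheaf of $E$, hence coherent. On the chart $U_i$, let $P\subset M[t']$ be the preimage of $G(U_i)$ under the localization \eqref{eq:local}. Then $P\cap M=F(U_i)$.

The operator $x_i^{-1}\partial_{ij}$ acts on $M[t']$ as $\partial/\partial t_j$. So the hypothesis says that the submodule $P$ is stable under all partial derivatives. For $g\in P$, Taylor's formula gives, in multi-index notation,
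\[
g(0)=\sum_\nu\frac{(-t')^\nu}{\nu!}\,\partial^\nu g\in P .
\]
Applying this to the derivatives of $g$ shows that every coefficient of $g$ lies in $P$. Thus $P=F(U_i)[t']$, and localizing gives $G(U_i)=F_\eta(U_i)$.
\end{proof}

This lemma is the only place where characteristic zero is used.

\begin{proof}[Proof of Theorem \ref{thm:restriction}]
By \eqref{eq:RR} and \eqref{eq:seq} we have $\deg_{H^{d-1}}(E_\eta)=r$ and $\deg_{\alpha H}(E_\eta)=\deg_{\alpha H^2}(E)$, and every $F\subset E$ satisfies
\begin{equation}\label{eq:degF}
\deg_\alpha(F_\eta)=\deg_{\alpha H}(F)-\tfrac12\deg_{\alpha H^2}(F)\le c .
\end{equation}
Put $m=c+r$. For $G\subset E_\eta$ we have $\deg_\alpha(G(-m))=\deg_\alpha(G)-m\deg_{\alpha H}(G)$, and $\deg_{\alpha H}(G)\le\deg_{\alpha H}(E_\eta)$. It is therefore enough to show that $\deg_\alpha(G(-m))\le0$ for all such $G$.

Call a sheaf of dimension at most $d-1$ \emph{non-negative} if $\deg_\alpha\ge0$ on all its coherent quotients. This property passes to quotients, extensions and positive twists, and it holds for all sheaves of dimension less than $d-1$.

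Suppose that some $G\subset E_\eta$ has $\deg_\alpha(G(-m))>0$, and choose one whose multiplicity $\deg_{H^{d-1}}(G)$ is minimal. Then $G(-m)$ is non-negative. Indeed, if $G/G'$ has dimension $d-1$, then $G'$ has smaller multiplicity than $G$. So $\deg_\alpha(G'(-m))\le0$, and $\deg_\alpha((G/G')(-m))>0$.

Let $G_0$ be the saturation of $G$ in $E_\eta$, and let $G_{p+1}$ be the saturation of $G_p^+$. The sheaf $G_p^+/G_p$ is a quotient of a sum of copies of $G_p(-1)$, while $G_0/G$ and $G_{p+1}/G_p^+$ have dimension less than $d-1$. By induction, $G_p(p-m)$ is non-negative for all $p$.

A strict inclusion of saturated subsheaves increases the multiplicity, and the multiplicities of the $G_p$ lie in $\{1,\dots,r\}$. Hence $G_{p+1}=G_p$ for some $p\le r-1$. By Lemma \ref{lem:descent}, $G_p=F_\eta$ for some $F\subset E$. Moreover $\deg_{\alpha H}(G_p)\ge1$, as the coefficients of $\omega$ are at least $1$. Since $m-p\ge c+1$, inequality \eqref{eq:degF} gives
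\[
0\le\deg_\alpha(G_p(p-m))=\deg_\alpha(F_\eta)-(m-p)\deg_{\alpha H}(G_p)\le c-(c+1),
\]
a contradiction.
\end{proof}

\section{Boundedness in higher dimension}\label{sec:high}

We continue to assume $\car(k)=0$, and combine the last two sections.

\begin{thm}\label{thm:high}
Let $d\ge2$, let $H_1,\dots,H_{d-2}$ be very ample line bundles on $X$, and let $c$ be an integer. For every extension $L$ of $k$, the pure $d$-dimensional sheaves $E$ on $X_L$ of a fixed type that satisfy
\[
\deg^{\max}_{\omega H_1\cdots H_{d-2}}(E)\le c\qquad\text{for some }\omega\in\Omega
\]
form a bounded set.
\end{thm}

\begin{cor}\label{cor:high}
Let $d\ge2$, let $h_1,\dots,h_{d-2}\in\Amp^1(X)$ be rational, and let $K_1\subset\Amp^1(X)$ and $K_d\subset\Amp^d(X)$ be compact. Then $K=K_d\times K_1h_1\cdots h_{d-2}$ is a bounded stability parameter set for every numerical class $\gamma$ of $d$-dimensional sheaves.
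\end{cor}
\begin{proof}
Fix $a$. By Lemma \ref{lem:ss} and compactness, $\deg^{\max}_\alpha(E)$ is bounded uniformly over all $(\beta,\alpha)\in K$ and all $(a,\beta,\alpha)$-semistable $E$ of class $\gamma$. Choose very ample $H_i$ whose classes are positive multiples of the $h_i$, and choose $\Omega$ by Lemma \ref{lem:Omega}. After multiplication by one positive constant, each such $\alpha$ has the form $\omega H_1\cdots H_{d-2}$ with $\omega\in\Omega$. Now apply Theorem \ref{thm:high} with $L=k$.
\end{proof}

To pass from $E_\eta$ back to $E$ we need a standard observation.

\begin{Lem}\label{lem:decrease}
Let $H$ be very ample and let $G$ be a pure sheaf of positive dimension on $X_L$. If $h^0(G)>0$, then $h^0(G\otimes H^{-1})<h^0(G)$.
\end{Lem}
\begin{proof}
Choose $x\in H^0(H)$ that vanishes at no associated point of $G$, and put $U=\{x\ne0\}$. The maps $x\colon H^0(G\otimes H^{-1})\to H^0(G)$ and $H^0(G)\to G(U)$ are injective. If the first were onto, $H^0(G)$ would be stable under all the ratios $y/x$ with $y\in H^0(H)$. These generate $\cO(U)$, so $H^0(G)$ would be a non-zero submodule of $G(U)$ of finite length. This contradicts purity.
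\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:high}]
We use induction on $d$, for all fields $L$ at once. The case $d=2$ follows from Theorem \ref{thm:two}, since the type fixes $\mult(E)$, $\chi(E)$ and each $\deg_{A_i}(E)$.

Let $d\ge3$, and apply Section \ref{sec:restriction} with $H=H_{d-2}$. The field $L'$ does not depend on $E$. The sheaves $E_\eta$ on $X_{L'}$ are pure of dimension $d-1$, and they have a fixed type by \eqref{eq:seq}. Theorem \ref{thm:restriction} bounds $\deg^{\max}_{\omega H_1\cdots H_{d-3}}(E_\eta)$ independently of $E$ and of the corresponding $\omega$. By induction the $E_\eta$ form a bounded set.

Theorem \ref{thm:kleiman}, with $\cO(1)=H$, now provides an integer $C$ and a regular sequence over $\overline{L'}$ for each $E_\eta$. Placing the hyperplane $\{\ell=0\}$ in front of this sequence gives a regular sequence for $E_{\overline{L'}}$, and only $h^0(E)$ remains to be bounded. By Lemma \ref{lem:decrease} we have $h^0(E(-j))=0$ for large $j$, and $h^0(E_\eta(-j))\le\max\{C-j,0\}$ for all $j\ge0$. The twists of \eqref{eq:seq} therefore give
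\[
h^0(E)\le\sum_{j\ge0}h^0(E_\eta(-j))\le C^2 .
\]
By Theorem \ref{thm:kleiman} the sheaves $E_{\overline{L'}}$ are bounded, and hence so are the sheaves $E$.
\end{proof}

\section{Applications}

The estimates of Section \ref{sec:two} are explicit. They yield an inequality of Bogomolov type whose constants depend neither on the support nor on the characteristic; compare \cite[Corollary 3.7]{PRT}.

\begin{cor}
In the notation of Section \ref{sec:two}, let $\omega\in\Omega$ and $\beta\in\Amp^2(X)$. Every two-dimensional $(0,\beta,\omega)$-semistable sheaf $E$ on $X$ of multiplicity $r$ satisfies
\[
\chi(E)\le2r\big(|\deg_\omega(E)|+Rr^2+1\big)^2 .
\]
\end{cor}
\begin{proof}
By Lemmas \ref{lem:ss} and \ref{lem:dual}, both $\deg^{\max}_\omega(E)$ and $\deg^{\max}_\omega(E^D)$ are at most $|\deg_\omega(E)|$. As $\chi(E)\le h^0(E)+h^0(E^D)$, the claim follows from Proposition \ref{prop:h0}.
\end{proof}

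We also recover \cite[Corollary 1.5]{PRT}, by the argument given there.

\begin{cor}
Suppose $\car(k)=0$ and $d\ge2$. Let $\omega,\omega'$ be real ample classes and let $h_i,h_i'$ be rational ample classes. Then $\omega h_1\cdots h_{d-2}$ and $\omega'h'_1\cdots h'_{d-2}$ are joined by a polygonal path $\Gamma$ such that $K_d\times\Gamma$ is a bounded stability parameter set for every compact $K_d\subset\Amp^d(X)$ and every numerical class of $d$-dimensional sheaves.
\end{cor}
\begin{proof}
Move $\omega$ linearly to a rational ample class $h_0$, then each $h_i$ to $h_i'$ in turn, and finally $h_0$ to $\omega'$. On each segment one factor varies and the others are fixed and rational, so Corollary \ref{cor:high} applies. A finite union of bounded sets is bounded.
\end{proof}

These boundedness statements, together with Corollaries \ref{cor:two} and \ref{cor:high}, supply the input for the results on moduli spaces and chamber structures in \cite[Section 6]{PRT}.

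\begin{thebibliography}{GRT16}

\bibitem[Fle84]{Fle}
H.~Flenner, \emph{Restrictions of semistable bundles on projective varieties}, Comment. Math. Helv. \textbf{59} (1984), 635--650.

\bibitem[FL17]{FL}
M.~Fulger and B.~Lehmann, \emph{Positive cones of dual cycle classes}, Algebr. Geom. \textbf{4} (2017), 1--28.

\bibitem[GRT16]{GRT}
D.~Greb, J.~Ross and M.~Toma, \emph{Variation of Gieseker moduli spaces via quiver GIT}, Geom. Topol. \textbf{20} (2016), 1539--1610.

\bibitem[GT17]{GT}
D.~Greb and M.~Toma, \emph{Compact moduli spaces for slope-semistable sheaves}, Algebr. Geom. \textbf{4} (2017), 40--78.

\bibitem[HL10]{HL}
D.~Huybrechts and M.~Lehn, \emph{The geometry of moduli spaces of sheaves}, second edition, Cambridge University Press, 2010.

\bibitem[Kle71]{Kle}
S.~Kleiman, \emph{Les th\'eor\`emes de finitude pour le foncteur de Picard}, SGA 6, Expos\'e XIII, Lecture Notes in Math. \textbf{225}, Springer, 1971.

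\bibitem[Lan04]{Lan}
A.~Langer, \emph{Semistable sheaves in positive characteristic}, Ann. of Math. (2) \textbf{159} (2004), 251--276.

\bibitem[LM26]{LM}
Z.~Liu and T.~Mao, \emph{Tilt-stability on singular schemes and Bogomolov--Gieseker-type inequalities}, arXiv:2605.13808.

\bibitem[Mar75]{Mar}
M.~Maruyama, \emph{Stable vector bundles on an algebraic surface}, Nagoya Math. J. \textbf{58} (1975), 25--68.

\bibitem[MW97]{MW}
K.~Matsuki and R.~Wentworth, \emph{Mumford--Thaddeus principle on the moduli space of vector bundles on an algebraic surface}, Internat. J. Math. \textbf{8} (1997), 97--148.

\bibitem[PRT24]{PRT}
M.~Pavel, J.~Ross and M.~Toma, \emph{Uniform boundedness of semistable pure sheaves on projective manifolds}, arXiv:2403.12855.

\bibitem[PRT25]{PRT2}
M.~Pavel, J.~Ross and M.~Toma, \emph{Generalized Bogomolov inequalities}, arXiv:2510.04663.

\bibitem[Sim94]{Sim}
C.~Simpson, \emph{Moduli of representations of the fundamental group of a smooth projective variety I}, Publ. Math. IH\'ES \textbf{79} (1994), 47--129.

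\bibitem[Tak72]{Tak}
F.~Takemoto, \emph{Stable vector bundles on algebraic surfaces}, Nagoya Math. J. \textbf{47} (1972), 29--48.

\end{thebibliography}
\end{document}
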